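\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\bB{\mathbb B}
\newcommand\bC{\mathbb C}
\newcommand\bF{\mathbb F}
\newcommand\bZ{\mathbb Z}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\rM{\mathrm M}
\newcommand\rH{\mathrm H}
\newcommand\TMF{\mathrm{TMF}}
\newcommand\tmf{\mathrm{tmf}}
\newcommand\pt{\mathrm{pt}}
\newcommand\Perm{\mathbf{24}}
\newcommand\Vbar{\overline{V^{f\natural}}}
\newcommand\half{[\tfrac12]}
\DeclareMathOperator\tr{tr}

\title{Topological Mathieu Moonshine at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

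\begin{abstract}
We compute the torsion in the $\TMF\half$-cohomology of $B\rM_{24}$, in every degree and for both nonzero twists. For the twist $\alpha$ of Mathieu Moonshine, the cohomology is, $K(2)$-locally at $3$, the sum of $\TMF/\nu$ and a module with even torsion-free homotopy. In particular it vanishes in degree $-3$ and does not vanish in degree $-27$. This corrects the main theorem of Johnson-Freyd's \emph{Topological Mathieu Moonshine}.

We then turn to genuinely equivariant $\TMF$. Johnson-Freyd conjectured that the equivariant refinement of $\{24\Delta\}$ given by the Conway module is annihilated by $\nu$ on $\rM_{24}$. We disprove this conjecture. More precisely, after inverting $2$, a class refining $24\Delta^k$ with the shadows of Mathieu Moonshine exists if and only if $k\not\equiv2\pmod 3$, and one annihilated by $\nu$ exists if and only if $k\equiv0\pmod3$. Thus the proposed topological form of Mathieu Moonshine does hold away from $2$, with degree $-3$ in place of degree $-27$.
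\end{abstract}

\section{Introduction}

Mathieu Moonshine \cite{EOT,GPRV} attaches a mock modular form $H_{g,h}$ to each commuting pair in $\rM_{24}$. The multipliers of these forms are governed by a class $\alpha\in\rH^4(\rM_{24};\bZ)\cong\bZ_{12}$. Their shadows are simple: $H_{e,h}$ has shadow $\tr_\Perm(h)\,\eta^3$, where $\Perm$ is the permutation representation, and $H_{g,h}$ has no shadow if $\langle g,h\rangle$ is not cyclic.

Gaiotto and Johnson-Freyd \cite{GJF} proposed that such forms come from nullhomotopies in the spectrum of supersymmetric field theories, which is conjecturally $\TMF$. For Mathieu Moonshine one wants a twisted $\rM_{24}$-equivariant class $x$ whose characters give these shadows, and a nullhomotopy of $x\nu$, where $\nu$ generates $\TMF^{-3}(\pt)$. Johnson-Freyd suggested taking $x$ to be the class of the antiholomorphic Conway theory $\Vbar$.

\begin{conjecture}[{\cite[Conjecture 1.6]{JF}}]\label{conj.JF}
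The class $\{24\Delta\}\in\TMF^{-24}(\pt)$ has a distinguished twisted $\mathrm{Co}_1$-equivariant refinement $[\Vbar]$, and $[\Vbar]\nu=0$ in $\TMF^{-27}_\alpha(\bB\rM_{24})$.
\end{conjecture}

The evidence offered was a Borel-equivariant calculation away from $2$. Theorem~1.8 of \cite{JF} asserts that $\tmf^{-27}_\omega(B\rM_{24})\half=0$ for both nonzero twists $\omega=\pm\alpha$, and that for one of them restriction to a point is nonzero in degree $-3$. Our first result computes the periodic groups in all odd degrees, and the torsion in all even degrees. It shows that both assertions need correcting.

Since $\rH^i(\rM_{23};\bZ)=0$ for $0<i\le4$ \cite{Milgram}, the twist has a unique trivialization on $\rM_{23}$. Let $\Perm_\alpha\in\tmf^0_\alpha(B\rM_{24})$ be the transfer of $1$ from $\rM_{23}$.

\begin{theorem}\label{thm.borel}
The group $\TMF^{-n}_\alpha(B\rM_{24})\half$ is torsion when $n$ is odd. For every $n$, its torsion subgroup is $\bZ_3$ if
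$$n\equiv 7,\ 10,\ 17,\ 20,\ 27,\ 34,\ 37,\ 44\pmod{72},$$
and is zero otherwise. For the twist $-\alpha$ the same holds with $n+4$ in place of $n$ in the congruence. Moreover:
\begin{enumerate}
\item[(a)] $\Perm_\alpha\,\nu=0$ in $\TMF^{-3}_\alpha(B\rM_{24})\half=0$.
\item[(b)] $\Perm_\alpha\{\nu\Delta\}$ generates $\TMF^{-27}_\alpha(B\rM_{24})\half\cong\bZ_3$. Hence $\tmf^{-27}_\alpha(B\rM_{24})\half\neq0$.
\item[(c)] For both twists $\pm\alpha$, restriction to a point is zero in degree $-3$, in $\TMF\half$ and in $\tmf\half$.
\end{enumerate}
\end{theorem}

Our main result is genuinely equivariant. Call $x\in\TMF^{-24k}_\alpha(\bB\rM_{24})\half$ a \emph{Mathieu class} if its characters (\S\ref{sub.char}) are
$$Z_{e,h}(x)=\Delta^k\tr_\Perm(h)\ \text{ for all }h,\qquad Z_{g,h}(x)=0\ \text{ if }\langle g,h\rangle\text{ is not cyclic}.$$
This is the condition that $x\nu$ have the shadows of Mathieu Moonshine. By \cite[\S2.4]{JF}, these are the partition functions of $\Vbar$, with $k=1$.

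\begin{theorem}\label{thm.main}
Let $k\in\bZ$.
\begin{enumerate}
\item[(a)] If $k\equiv0\pmod3$, there is a Mathieu class $x$ of degree $-24k$ with $x\nu=0$.
\item[(b)] If $k\equiv1\pmod3$, there are Mathieu classes of degree $-24k$, and every one of them has $x\nu\ne0$.
\item[(c)] If $k\equiv2\pmod3$, there are no Mathieu classes of degree $-24k$.
\end{enumerate}
The negative statements use only that $Z_{e,e}(x)=24\Delta^k$ and that $Z_{e,h}(x)=0$ for an element $h$ of class $3\mathrm B$. They already hold on the subgroup $\langle h\rangle$.
\end{theorem}

The refinement in Conjecture~\ref{conj.JF} is specified in \cite{JF} by field theory. Whatever its mathematical construction, it must have character $\tr_\Perm(3\mathrm B)=0$ at $3\mathrm B$. Therefore:

\begin{corollary}
Conjecture~\ref{conj.JF} is false. So is its strengthening to topological cusp forms \cite[Conjecture 1.7]{JF}.
\end{corollary}

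If one grants the equivariant identification of field theories with $\TMF$, it also follows that Conjecture~1.4 of \cite{JF} is false and that Conjecture~2.7 there, nonvanishing for $\mathrm{Co}_1$, is true.

Part (a) of Theorem~\ref{thm.main} gives the nullhomotopy that was sought, away from $2$ and without passing to Borel cohomology. We do not prove it at the prime $2$; see \S\ref{sub.two}. We also make no claim that the nullhomotopy yields the particular forms $H_{g,h}$, as opposed to forms with the same shadows.

The proofs do not use the Atiyah--Hirzebruch spectral sequence. The supersingular elliptic curve in characteristic $3$ has an automorphism of order $3$, and we study its action on the $14$-dimensional Morava K-theory of $B\rM_{24}$. Section~\ref{sec.K} shows that, up to free summands, this representation is the same as for a subgroup $S_3$. Section~\ref{sec.module} deduces the $\TMF$-module structure, and Section~\ref{sec.genuine} proves Theorem~\ref{thm.main}.

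Discarding free summands is the idea behind the $3$-complexes of \cite{JF}, and its use for $\TMF$-modules is familiar from work of Meier \cite{Meier} and Chatham \cite{Chatham}. Our K3 argument is an equivariant version of the nullbordism used in \cite{GJFW}. The closest recent computations that we know are those of Lin, Tominaga and Yamashita \cite{LTY} for the groups $\bZ_2$ and $\bZ_3$. The module $\TMF/\nu$ is also the spectrum of topological Jacobi forms of index one \cite{BM,LY}, the natural home of the K3 elliptic genus.

\subsection{Notation}

We write $\bZ_n$ for the cyclic group, $G=\rM_{24}$, and $V$ for the real permutation representation $\Perm$. The classifying stack and space of a group $H$ are $\bB H$ and $BH$. As in \cite{JF}, the suffix $\half$ means that $2$ is inverted in the coefficient spectrum, and $\mu$ is the $3$-torsion class of degree $-10$ often called $\beta$. Transfers are written $\tr_K^H$. Facts about subgroups of $G$ are from \cite{ATLAS} and \cite[\S3.1]{JF}.

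\section{Twisted equivariant $\TMF$}

\subsection{The twist}

For $H\subset G$, and $\cE=\tmf$ or $\TMF$, we put
$$\TMF^n_\alpha(\bB H)=\widetilde{\TMF}{}^{\,n+24}_H(S^V),\qquad \cE^n_{\pm\alpha}(BH)=\cE^n\bigl(BH^{\pm(V-24)}\bigr).$$
The string orientation \cite{AHR} identifies the second groups with cohomology twisted by the generators $\pm\frac{p_1}2(V)$ of $\rH^4(G;\bZ)$ \cite{ABG}.

The sign is important. In \cite[\S\S2.2--2.3]{JF}, the chiral fermions valued in $V$ define cohomological degree $V$, and the Conway module has their anomaly. The theory $\Vbar$ has the opposite anomaly, which is that of Mathieu Moonshine. So its class lies in $\TMF_G^{-V}(\pt)=\widetilde{\TMF}{}^0_G(S^V)$, in agreement with our definition. We check the sign independently below.

\subsection{Characters}\label{sub.char}

Let $R$ be an $E_\infty$-ring carrying an oriented elliptic curve, and let $X$ be a finite $H$-complex. Write $R_H(X)$ for Lurie's tempered cohomology spectrum \cite{Lurie}. These spectra define equivariant $\TMF$ by descent, and they have transfers satisfying the double coset formula \cite{GLP}. We use the following results of \cite[\S\S4.2, 4.3, 4.7, 4.9]{Lurie}.
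\begin{enumerate}
\item[(T1)] $R_H(X)$ is a perfect $R$-module, and its formation commutes with base change.
\item[(T2)] Suppose the torsion of the curve splits as $\mathbf G\oplus\Lambda$ with $\Lambda$ constant. Then $R_H(X)\simeq\prod_\beta R'_{Z(\beta)}(X^\beta)$. Here $\beta$ runs over conjugacy classes of homomorphisms from the dual of $\Lambda$ to $H$, the group $Z(\beta)$ is the centralizer, and $R'$ is the theory attached to $\mathbf G$. If $R$ is $K(n)$-local and $\mathbf G$ is its formal $p$-divisible group, then $R'$ is Borel cohomology.
\item[(T3)] For Noetherian $R$, the ring $R^\bullet(BH)$ is the completion of $R_H^\bullet(\pt)$ at the augmentation ideal.
\end{enumerate}
When $R$ is $p$-local and $\mathbf G$ is $p$-primary, transfer makes $R'_{Z(\beta)}(X^\beta)$ a retract of its value on a Sylow $p$-subgroup.

Over $\bC$, statement (T2) gives a class $x\in\TMF^\bullet_\alpha(\bB H)$ a \emph{character} $x_{g,h}(\tau)$ at each commuting pair, by restriction to the fixed sphere of $\langle g,h\rangle$. The characters are equivariant for conjugation and for $\mathrm{SL}_2(\bZ)$. In particular those at cyclic pairs are determined by the $x_{e,h}$. We write $Z_{g,h}(x)$ for the character divided by that of the Witten Thom class of the spin representation $V$. Thus $Z_{e,h}(x)$ is the trace of $h$ on the image of $x$ in $\mathrm K_H(\pt)(\!(q)\!)$, under the Witten Thom isomorphism. Explicitly, one divides by $\prod_j\theta(z_j)$, where $e^{\pm2\pi iz_j}$ are the nontrivial eigenvalues and, with $w=e^{2\pi iz}$,
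$$\theta(z)=(w^{1/2}-w^{-1/2})\prod_{n\ge1}\frac{(1-q^nw)(1-q^nw^{-1})}{(1-q^n)^2}.$$
For noncyclic pairs only the vanishing of $Z_{g,h}$ matters to us.

To check the sign of the twist, take $h$ in class $3\mathrm B$, with cycle shape $3^8$. Then $Z_{e,h}$ has the multiplier of $\theta(\frac13)^{-8}$, which is a constant times $(\eta(\tau)^3/\eta(3\tau))^8$. In Mathieu Moonshine, $\eta^3H_{e,h}=-2(\eta(\tau)^3/\eta(3\tau))^2$ \cite{CDH}. The form $\eta(\tau)^3/\eta(3\tau)$ has a multiplier of order $3$ on $\Gamma_1(3)$. So the two multipliers agree, and they would not agree for $-\alpha$.

From now on $R=\TMF(4)$, a Galois extension of $\TMF\half$ with group $\Gamma_4=\mathrm{GL}_2(\bZ_4)$.

\begin{lemma}\label{lem.flat}
For $H\subset G$, the modules $R_H^\bullet(\pt)$ and $\widetilde R_H^\bullet(S^V)$ are even and projective over $R^\bullet$. The modules $R^\bullet_{\pm\alpha}(BH)$ are even and flat.
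\end{lemma}
\begin{proof}
By (T1) we may check the first claim after completing at a closed point, of odd characteristic $p$ and height $n$, and making a faithfully flat $K(n)$-local extension that splits off the \'etale torsion. By (T2), the module is then a retract of a product of Borel cohomologies of $p$-subgroups $P$, with coefficients in $S^0$ or in spheres $S^{V^\beta}$. Each $P$ is abelian or extraspecial of order $27$. So $K(n)^\bullet(BP)$ is even \cite{HKR,TY}, and the Borel cohomology of $P$ is even and free. Also $\dim V^\beta$ is even, because $G$ lifts to $\mathrm{Spin}(24)$, where every commuting pair lies in a torus. The Thom isomorphism gives the first claim. The second follows from (T3) and the Thom isomorphism for oriented bundles, which holds since $2$ is inverted.
\end{proof}

\subsection{Passing to the supersingular point}

For a $\TMF\half$-module $M$, a \emph{section} of $M$ is a $\Gamma_4$-invariant element of $\pi_*(R\otimes M)$. Every homotopy class of $M$ has an underlying section. For the genuine modules above, a section is determined by its characters, by Lemma~\ref{lem.flat}. Let $\widehat M$ be the $K(2)$-localization of $M$ at the prime $3$.

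\begin{lemma}\label{lem.compare}
Suppose $L=\pi_*(R\otimes M)$ is even and flat over $\pi_*R$. Then the torsion in $\pi_*M$ consists of the classes with zero section, and it maps isomorphically to the torsion in $\pi_*\widehat M$. A section lifts to $\pi_*M$ if and only if its image lifts to $\pi_*\widehat M$.
\end{lemma}
\begin{proof}
The spectral sequence $\rH^s(\Gamma_4;L)\Rightarrow\pi_*M$ has a horizontal vanishing line at a finite page \cite{MM}. Its zero line is torsion-free and its other lines are killed by $3$. This proves the first claim, and likewise for $\widehat M$.

The module $\widehat L=\pi_*(R\otimes\widehat M)$ is the completion of $L$ at the regular sequence $(3,c_4)$. So $L\to\widehat L$ becomes a quasi-isomorphism after tensoring with the Koszul complex on $(3,c_4)$. Both elements act nilpotently on Tate cohomology, since a curve with an automorphism of order $3$ has $c_4=0$. Hence $L\to\widehat L$ is an isomorphism on Tate cohomology. The map of spectral sequences is therefore an isomorphism for $s>0$, and also for $s=0$ modulo norms. Norms are permanent cycles, so this remains true on every page.
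\end{proof}

Let $E$ be the Lubin--Tate theory of the curve $y^2=x^3-x$ over $\bF_9$. Then $T=\widehat\TMF=E^{h\Gamma}$ for a group $\Gamma$ of order $24$, and sections of $T$-modules may equally be computed using $E$. The Sylow $3$-subgroup of $\Gamma$ is generated by an element $\gamma$ that acts on the curve by $x\mapsto x+1$. We call a $T$-module $M$ a \emph{lattice} if $\pi_*(E\otimes_TM)$ is finite free and even. Its \emph{fibre} is the $\bF_9[\gamma]$-module obtained by reducing $\pi_0(E\otimes_TM)$ modulo the maximal ideal. Put
$$\cB(H)=T^{BH^{V-24}},\qquad\text{so that }\pi_n\cB(H)=T^{-n}_\alpha(BH).$$
This is a lattice, by the evenness used in Lemma~\ref{lem.flat}.

The norm map is an equivalence $K(2)$-locally \cite{HS}. Hence the module with twist $-\alpha$ is the $T$-linear dual of $\cB(H)$, and transfers are dual to restrictions. The same holds without twisting, where it gives a perfect pairing on the cohomology of $BH$ \cite{Strickland}.

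\section{Morava K-theory of $\rM_{24}$}\label{sec.K}

\subsection{Subgroups and characteristic classes}

The elements of order $3$ in $G$ have cycle shape $1^63^6$ (class $3\mathrm A$) or $3^8$ (class $3\mathrm B$). There are two conjugacy classes of subgroups $\bZ_3^2$, both self-centralizing. In the first, $A$, every nontrivial element is of class $3\mathrm A$, and the Weyl group is $\mathrm{GL}_2(\bF_3)$. The second, $A'$, contains one subgroup of class $3\mathrm A$ and three of class $3\mathrm B$, and its Weyl group has order $12$. Let $C\subset A'$ be a subgroup of class $3\mathrm B$, and let $D\cong S_3$ be any such subgroup of $G$ containing $C$.

Write $F(H)$ for $E^0(BH)$ modulo the maximal ideal of $E^0$. By \cite{HKR}, $\dim F(G)$ is the number of conjugacy classes of commuting pairs of $3$-elements. Sorting pairs by the subgroup they generate gives
$$\dim F(G)=1+\tfrac82+\tfrac82+\tfrac{48}{48}+\tfrac{48}{12}=14.$$

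On the formal group take the odd coordinate $z=x/y$ and the even function $\xi=1/x$. Then
$$\gamma z=z(1+\xi),\qquad\gamma\xi=\xi/(1+\xi),$$
and $\gamma$ fixes the invariant differential. For a character $\lambda$ write $\xi(\lambda)$ for the value of $\xi$ on its Chern root. We have $F(D)=\bF_9[b]/(b^5)$, where $b=\xi(\lambda)$ for a nontrivial character $\lambda$ of $C$. The transfer $\tr_1^C(1)=[3](z)/z$ is a nonzero multiple of $b^4$.

Let $\xi_1,\dots,\xi_{12}$ be the values of $\xi$ on the Chern roots of $V$, taken up to sign. The augmentation ideal of $F(G)$ is nilpotent, so there is a unique polynomial
$$f(X)=1+p_1X+p_2X^2+\cdots\in F(G)[X]\qquad\text{with}\qquad f(X)^2=\prod_i(1+X\xi_i).$$
The formula for $\gamma\xi$ gives $\gamma f(X)=f(X+1)/f(1)$. The Thom class $U$ of $V$ defined by $z$ satisfies $\gamma U=f(1)^2U$.

Let $F_m(H)$ denote $F(H)$ with $\gamma$ acting by $u\mapsto f(1)^m\gamma(u)$. Thus the fibre of $\cB(H)$ is $F_2(H)$. The perfect pairing makes $F_m(H)$ dual to $F_{-m}(H)$. Multiplication by the unit $f(1)f(2)$ is an isomorphism $F_m(H)\cong F_{m+3}(H)$ that commutes with restrictions and transfers. Hence $F_2(H)$ is dual to $F_1(H)$.

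On $\bZ_3^2$, let $\lambda,\kappa$ be a basis of characters, and put $a=\xi(\lambda)$, $b=\xi(\kappa)$ and $\xi_\pm=\xi(\lambda\kappa^{\pm1})$. These lie in the subring $\bF_9[a,b]/(a^5,b^5)$, by the addition law on the curve:
\begin{equation}\label{eq.add}
\begin{aligned}
\xi_++\xi_-&=\frac{2(a+b)(1-ab)}{(1+ab)^2}=-(a+b)+O(5),\\
\xi_+\xi_-&=\frac{(a-b)^2}{(1+ab)^2}=(a-b)^2(1+ab)+O(8).
\end{aligned}
\end{equation}
Here $O(n)$ denotes terms of degree at least $n$ in $a,b$. On $A'$ we take $\ker\lambda=C$ and $\ker\kappa$ of class $3\mathrm A$. The character of $V$ then gives
\begin{equation}\label{eq.f}
\begin{array}{c|l}
\text{Subgroup}&\text{Restriction of }f(X)\\ \hline
C&(1+Xb)^4\\
A&(1+Xb)(1+Xa)(1+X\xi_+)(1+X\xi_-)\\
A'&(1+Xb)^2(1+Xa)(1+X\xi_+)(1+X\xi_-)
\end{array}
\end{equation}

\subsection{The action of $\gamma$}

Put $N=1+\gamma+\gamma^2=(\gamma-1)^2$. An $\bF_9[\gamma]$-module of dimension $3r$ is free exactly when $N$ has rank at least $r$.

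\begin{proposition}\label{prop.free}
Restriction $F_2(G)\to F_2(D)$ is surjective, and its kernel is a free $\bF_9[\gamma]$-module of dimension $9$.
\end{proposition}
\begin{proof}
The class $p_1$ restricts to $4b=b$, which proves surjectivity. Dually, the transfer $\tr:F_1(D)\to F_1(G)$ is injective, and we must show that its $9$-dimensional cokernel is free. It suffices to show that $N(1)$, $N(p_1^2)$ and $N(p_3)$ are independent in the cokernel. Suppose that
\begin{equation}\label{eq.rel}
c_1N(1)+c_2N(p_1^2)+c_3N(p_3)=\tr(\phi).
\end{equation}

We first compute the right side. The element $\phi$ is invariant, since $\tr$ is injective. In $F_1(D)$ we have $\gamma b^j=b^j(1+b)^{4-j}$. So the invariants are spanned by $b-b^3$ and $b^4$, and $N(b^2)=-b^4$. In particular $\phi$ has no constant term, and free orbits contribute nothing to the double coset formula for $\tr(\phi)$. Therefore $\tr(\phi)|_A=0$.

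On $A'$, the three subgroups of class $3\mathrm B$ are the kernels of $\lambda$ and $\lambda\kappa^{\pm1}$. Each stabilizes the same number of orbits on $G/C$. By Frobenius reciprocity, $\tr(\phi)|_{A'}$ is a scalar multiple of $\phi(b)P$, where $P=a^4+\xi_+^4+\xi_-^4$. Substituting \eqref{eq.add} into $\xi_+^4+\xi_-^4=(\xi_++\xi_-)^4-(\xi_++\xi_-)^2\xi_+\xi_--(\xi_+\xi_-)^2$ gives
$$P=-b^4-ab(a-b)^2(1+ab)+O(8).$$
By \eqref{eq.f}, $p_5|_{A'}=ab^2(a-b)^2(1+ab)$. Hence, on $A'$,
$$bP=-p_5,\qquad b^2p_5=a^3b^4,\qquad b^3p_5=0.$$
It follows that $\tr(\phi)|_{A'}$ is a scalar multiple of $(1-b^2)p_5$. Setting $a=0$ shows that $\tr(\phi)|_C=0$.

Next consider the left side. In $F_1$ we have $\gamma f(X)=f(X+1)$. On the three subgroups in \eqref{eq.f}, the degree of $f$ is at most $5$, so
$$f(X)+f(X+1)+f(X+2)=-(p_2+p_4)+p_5(X-X^3).$$
Thus $N(1)=-(p_2+p_4)$ and $N(p_3)=-p_5$ on each of them.

Restrict \eqref{eq.rel} to $A$. There $p_5=0$, and $p_1=O(5)$ has square zero. Both $p_2$ and $p_4$ equal $ab(a-b)^2+O(6)$, so $N(1)\ne0$. Hence $c_1=0$.

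Restrict to $C$. There $p_5=0$ and $N(p_1^2)=-b^4\neq0$. Hence $c_2=0$.

Finally restrict to $A'$. The elements $p_5$ and $(1-b^2)p_5$ are linearly independent, since $b^2p_5$ is nonzero and of higher order than $p_5$. Hence $c_3=0$.
\end{proof}

\section{The twisted cohomology of $B\rM_{24}$}\label{sec.module}

\subsection{Induced modules}

Call a lattice \emph{induced} if its fibre is free over $\bF_9[\gamma]$.

\begin{lemma}\label{lem.induced}
An induced lattice has even, torsion-free homotopy, and all its sections lift. A cofibre sequence of lattices $M'\to M\to M''$ splits if $M'$ or $M''$ is induced.
\end{lemma}
\begin{proof}
Let $M$ be induced, and lift an $\bF_9[\gamma]$-basis of its fibre. By Nakayama's lemma this gives a $\langle\gamma\rangle$-equivariant equivalence from a sum of copies of $\langle\gamma\rangle_+\otimes E$ to $E\otimes_TM$. So the higher cohomology of $\Gamma$ vanishes, and $M$ is a retract of a finite sum of copies of $E$. For the last claim, the boundary map lies in $\pi_{-1}$ of the induced lattice $(M'')^\vee\otimes_TM'$.
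\end{proof}

\subsection{Review of $T/\nu$}

The torsion in $\pi_*T$ is $72$-periodic under $\Delta^3$, with one copy of $\bZ_3$ for each of these classes \cite{Bauer}, \cite[\S4.2]{JF}:
$$\begin{array}{c|cccccccc}
\text{Class}&\nu&\mu&\nu\mu&\mu^2&\{\nu\Delta\}&\mu^3&\{\nu\Delta\}\mu&\mu^4\\ \hline
\text{Degree of }\pi_*&3&10&13&20&27&30&37&40
\end{array}$$
Up to sign, $\langle\nu,\nu,\mu^2\rangle=\{\nu\Delta\}$ and $\nu\{\nu\Delta\}=\mu^3$. Also $\nu\cdot\pi_{24}T=0$. Nontorsion classes have degree divisible by $4$, and $\Delta^k$ lifts to $\pi_*T$ exactly when $3\mid k$.

Let $T_1(2)$ be the $K(2)$-localization of $\TMF_1(2)$. It is induced of rank $3$, and there is a cofibre sequence \cite{Mathew}
\begin{equation}\label{eq.cof}
T/\nu\longrightarrow T_1(2)\longrightarrow\Sigma^8T.
\end{equation}
So the fibre of $T/\nu$ is the indecomposable module of dimension $2$. Its invariant line is spanned by the bottom cell $\iota$. Part (a) of the next lemma is well known.

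\begin{lemma}\label{lem.cone}
\begin{enumerate}
\item[(a)] The torsion in $\pi_n(T/\nu)$ is $\bZ_3$ for the eight residues in Theorem~\ref{thm.borel}, and is zero otherwise. In degree $27$ it is generated by $\{\nu\Delta\}\iota$.
\item[(b)] Every section of $T/\nu$ of degree $n\not\equiv28,48\pmod{72}$ lifts.
\item[(c)] If $w\in\pi_{24k}(T/\nu)$ has section $\Delta^k\iota$, then $k\not\equiv2\pmod3$. If $k\equiv1\pmod3$, then $w\nu\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For even $n$, sequence \eqref{eq.cof} identifies the torsion with $\pi_{n-7}T$. This gives $n\equiv10,20,34,44$. For odd $n$, use the defining sequence of $T/\nu$. The cokernel of $\nu$ contributes $n\equiv27,37$, and its kernel contributes $n\equiv7,17$.

(b) Nonzero sections have $4\mid n$. The image of a section in $T_1(2)$ lifts, and the lift maps to a torsion class in $\pi_{n-8}T$. This class vanishes unless $n-8\equiv20,40$.

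(c) The image $w'\in\pi_{24k-4}T$ of $w$ on the top cell is torsion. If $3\nmid k$, then $w'\ne0$, since otherwise $\Delta^k$ would lift to $\pi_*T$. There is no torsion in degree $44$, so $k\not\equiv2$. If $k\equiv1$, then $w'=\pm\mu^2\Delta^{k-1}$. As $\nu^2=0$, multiplication by $\nu$ extends to a map $\bar\nu:\Sigma^3T/\nu\to T$. The class $\bar\nu(w)$ lies in $\pm\langle\nu,\nu,w'\rangle$, which has no indeterminacy. So $\bar\nu(w)=\pm\{\nu\Delta\}\Delta^{k-1}$ and $\bar\nu(w\nu)=\pm\mu^3\Delta^{k-1}\ne0$.
\end{proof}

\subsection{An element of class $3\mathrm B$}

Let $t=\tr_1^D(1)\in\pi_0\cB(D)$. Restriction from $D$ to $C$ is injective, and $t|_C=2\tr_1^C(1)$.

\begin{proposition}\label{prop.K3}
We have $t\nu=0$.
\end{proposition}
\begin{proof}
Let $C$ act symplectically on a K3 surface $Y$. There are six fixed points \cite{Nikulin}. The tangent representation at each is $2\lambda$, while $V|_C=8\lambda$, where $\lambda$ is the real plane of a nontrivial character. Remove a free orbit of three open balls, and call the result $Y^\circ$.

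The action is free away from the fixed points. The quotient $Y^\circ/C$ is connected and has nonempty boundary. Therefore $\rH^4_C(Y^\circ,Y^C;\bZ)=0$, and $\rH^4_C(Y^\circ;\bZ)$ injects into $\rH^4_C(Y^C;\bZ)$. The virtual bundle $TY-V$ is equivariantly spin, and its class $\frac{p_1}2$ vanishes at each fixed point because $2\equiv8\pmod3$. So $TY-V$ has a string structure over the Borel construction of $Y^\circ$.

By the Pontryagin--Thom construction and the string orientation, the boundary $C\times S^3$ represents zero in $\pi_3\cB(C)$. Its class is $m\tr_1^C(1)\nu$, where $m\in\rH^3(S^3;\bZ)=\bZ$ compares the string structure on $S^3$ with the one that extends over the ball. Forgetting the action gives $3m=\pm\frac{p_1}2[Y]=\pm24$. Thus $m=\pm8$ is a $3$-adic unit, and $\tr_1^C(1)\nu=0$.
\end{proof}

\begin{theorem}\label{thm.module}
There are induced lattices $I$ and $I'$, of ranks $3$ and $9$, and splittings
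$$\cB(D)\simeq T/\nu\oplus I,\qquad\cB(G)\simeq\cB(D)\oplus I'.$$
In the first, $t$ corresponds to $\iota$. In the second, the projection to $\cB(D)$ is restriction.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop.K3}, $t$ extends to a map $T/\nu\to\cB(D)$. On fibres it sends the only invariant line to the line spanned by $b^4$, so it is injective. In $F_2(D)$ we have $\gamma b^j=b^j(1+b)^{8-j}$, whence $N(1)=-b^2+\cdots$. This invariant element is not a multiple of $b^4$, so it is not in the image. The $3$-dimensional cokernel is therefore free. Lemma~\ref{lem.induced} gives the first splitting, and with Proposition~\ref{prop.free} it gives the second.
\end{proof}

\subsection{Reading off the groups}

\begin{proof}[Proof of Theorem~\ref{thm.borel}]
By Lemmas~\ref{lem.flat} and~\ref{lem.compare}, the odd-degree groups are torsion and the torsion can be computed in $\cB(G)$ and its dual. Apply Theorem~\ref{thm.module} and Lemma~\ref{lem.cone}(a), noting that the dual of $T/\nu$ is $\Sigma^{-4}T/\nu$. This gives the list of degrees, and hence (a).

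The group $C$ acts on $\Perm$ with eight free orbits. So $\Perm_\alpha|_C=8\tr_1^C(1)$, and $\Perm_\alpha|_D=4t$. Therefore $\Perm_\alpha\{\nu\Delta\}$ maps to $4\{\nu\Delta\}\iota\ne0$. Both factors are defined in $\tmf$, which proves (b).

For the twist $\alpha$, part (c) follows from (a). For $-\alpha$, the dual of Theorem~\ref{thm.module} shows that every torsion class is a transfer from $D$. Its restriction to a point is then divisible by $[G:D]$, and so vanishes in $\pi_3T=\bZ_3$. The claim for $\tmf$ follows because $\pi_3\tmf\half$ injects into $\pi_3T$.
\end{proof}

The nonzero group in degree $-27$ is visible in the spectral sequence of \cite{JF}. In the notation used there, Proposition~3.7 for $\epsilon=-1$ has a class $R$ in degree $3$. It produces $R\otimes\mu^3$ in total degree $-27$. Theorem~4.6 records this family by the degree $9\equiv-27\pmod{36}$, and it is omitted from Corollary~4.7.

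\section{The genuinely equivariant problem}\label{sec.genuine}

Let $\cG$ be the $\TMF\half$-module with $\pi_n\cG=\TMF^{-n}_\alpha(\bB G)\half$.

\subsection{The obstruction}

\begin{proof}[Proof of the negative statements in Theorem~\ref{thm.main}]
Let $x$ have degree $-24k$, with $Z_{e,e}(x)=24\Delta^k$ and $Z_{e,h}(x)=0$ for a generator $h$ of $C$. Every nontrivial pair in $C$ is an $\mathrm{SL}_2(\bZ)$-translate of $(e,h)$. So $x|_C$ has the same characters, and hence the same section, as $8\Delta^k\tr_1^C(1)$.

Pass to Borel $K(2)$-local cohomology and transfer to $D$. We obtain a class in $\pi_{24k}\cB(D)$ with section $8\Delta^kt$. Project it to $T/\nu$ by Theorem~\ref{thm.module} and divide by $8$. The result has section $\Delta^k\iota$. By Lemma~\ref{lem.cone}(c), $k\not\equiv2\pmod3$, and $x|_C\,\nu\ne0$ if $k\equiv1\pmod3$.
\end{proof}

\subsection{Constructing the shadows}

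\begin{proposition}\label{prop.section}
The module $\cG$ has a section $y$ of degree $0$ with $Z_{e,h}(y)=\tr_\Perm(h)$ for all $h$, and $Z_{g,h}(y)=0$ for all noncyclic pairs.
\end{proposition}
\begin{proof}
\emph{Thom classes.} Let $K$ be either a cyclic subgroup of a point stabilizer $\rM_{23}$, or a conjugate of $A$. We construct a section $u_K$ over $\bB K$ with $Z_{e,h}(u_K)=1$ for all $h\in K$.

First, $V|_K$ is the restriction of a virtual complex representation $\sum n_j\lambda_j$ of a torus containing $K$, such that the quadratic form $\sum n_j\lambda_j^2$ vanishes. Here we write weights additively. For $K=\bZ_n$, choose any extension to the circle, with weights $m_j$. Since $\frac{p_1}2(V|_K)=0$, the sum $\sum m_j^2$ is divisible by $n$, and by $2n$ if $n$ is even. Adding the difference of the characters of weights $m+n$ and $m$ changes this sum by $2mn+n^2$, so such changes can make it zero. For $K=A$, take
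\begin{equation}\label{eq.lift}
4[0]+2\bigl([\lambda]+[\kappa]+[\lambda+\kappa]+[\lambda-\kappa]\bigr)+2\bigl([\lambda]-[-2\lambda]\bigr)+2\bigl([\kappa]-[-2\kappa]\bigr).
\end{equation}

The cohomology sheaf of the sphere of a character $\lambda_j$ is $\lambda_j^*\mathcal O(-e)$, on a power of the elliptic curve \cite{GM}. As in \cite{AHS}, the theorem of the cube canonically trivializes the tensor product of these sheaves with exponents $n_j$, up to the power $\omega^{12}$ of the Hodge bundle. Over $\bC$ the trivialization is $\prod_j\theta(\lambda_j)^{n_j}$, which is the Witten Thom class. Let $u_K$ be its restriction to $K$. Then $h\mapsto Z_{e,h}(u_K)$ is the sign character that compares two spin structures on $V|_K$. If this character is nontrivial, with kernel $K'$, we multiply $u_K$ by $\tr_{K'}^K(1)-1$ to remove it.

\emph{Cyclic and Sylow subgroups.} Let $H$ be cyclic, or let it be a Sylow $3$-subgroup $S$. The point stabilizers in $H$ are all of the above types. Put
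$$y_H=\sum_{H/K\subset\Perm}\tr_K^H(u_K),$$
the sum running over the orbits. The formula for an induced character gives $Z_{e,h}(y_H)=\tr_\Perm(h)$.

We claim that $y_S$ vanishes at noncyclic pairs. This is clear for pairs generating a conjugate of $A'$, which has no fixed point. For $A\subset S$, the fixed points form a union of orbits $S/A$, and $S/A$ acts on $A$ by unipotent automorphisms. Choose $\lambda,\kappa$ so that a generator acts on the corresponding pair of $3$-torsion points by $(P,Q)\mapsto(P,Q+P)$. Take $(P,Q)=(\frac13,\frac\tau3)$. By \eqref{eq.lift}, the character of $u_A$ there is, up to sign,
$$u(\tau)=\frac{\theta(P)^4\theta(Q)^4\theta(Q+P)^2\theta(Q-P)^2}{\theta(2P)^2\theta(2Q)^2}
=q^{1/3}\bigl(\theta(P)\theta(Q)\theta(Q+P)\theta(Q-P)\bigr)^2.$$
The product formula for $\theta$ shows that $\theta(Q)\theta(Q+P)\theta(Q-P)\in q^{-1/2}\bC[\![q]\!]$. Hence $u(\tau)\in q^{-2/3}\bC[\![q]\!]$. The character of $\tr_A^S(u_A)$ is $u(\tau)+u(\tau+1)+u(\tau+2)=0$. The moduli of full level $3$ structures is connected over $\mathbb Q$, so the claim follows.

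\emph{Gluing.} For cyclic $H$, the section $y_H$ is determined by its characters $Z_{e,h}$. So these sections are compatible with restriction and conjugation. Extending by zero on noncyclic pairs gives a rational section $y$ of $\cG$. It restricts to $y_H$ on cyclic subgroups and to $y_S$ on $S$.

It remains to show that $y$ is integral at each odd prime $p$. Apply (T2) to the prime-to-$p$ torsion, after a faithfully flat extension. It suffices to check the component of each $\beta$ after restricting to $B\times P_0$, where $B$ is the image of $\beta$ and $P_0$ is a Sylow $p$-subgroup of its centralizer. If $B$ is not cyclic, the component is zero. If $p=3$ and $B=1$, it is a component of $y_S$. In all other cases $B\times P_0$ is cyclic, because $p^2\nmid|G|$ for $p\ge5$ and the subgroups $\bZ_3^2$ are self-centralizing. The component is then a component of $y_{B\times P_0}$.
\end{proof}

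\subsection{Lifting the shadows}

Apply (T2) to the prime-to-$3$ torsion. It gives a splitting $\widehat\cG=\cG_{\mathrm{cyc}}\oplus\cG_{\mathrm{nc}}$, according to whether the image $B$ of $\beta$ is cyclic or not.

\begin{proposition}\label{prop.blocks}
We have $\pi_3\cG_{\mathrm{cyc}}=0$, and every section of $\cG_{\mathrm{cyc}}$ of degree $0$ or $24$ modulo $72$ lifts.
\end{proposition}
\begin{proof}
Both properties pass to retracts. So we may extend scalars to the Witt vectors of $\overline\bF_3$, keeping the names $E$ and $T$. The prime-to-$3$ torsion is now constant, and $\Gamma$ is replaced by the automorphism group of the curve, of order $12$. The module $\cG_{\mathrm{cyc}}$ is a sum over $(\Gamma\times G)$-orbits of homomorphisms $\beta$. The summand for $\beta$ is
$$\Sigma^{24}\operatorname{Map}_*(S^{V^B},E)^{h\operatorname{Stab}(\beta)}.$$

Suppose the image of $\operatorname{Stab}(\beta)$ in $\Gamma$ has order prime to $3$. Then the summand is a retract of the even torsion-free $E$-cohomology of $Z(\beta)$ with coefficients in $S^{V^B}$, and both properties hold.

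Otherwise $\gamma$ acts on the cyclic group $B$, and satisfies $\gamma^2+\gamma+1=0$ there. Every prime factor of $|B|$ is then $1$ modulo $3$, so $|B|$ is $1$ or $7$. For $B=1$ the summand is $\cB(G)$, and we apply Theorem~\ref{thm.module} and Lemma~\ref{lem.cone}.

Let $|B|=7$. A generator has cycle shape $1^37^3$, and the normalizer is $(7{:}3)\times D$, where $D\cong S_3$ contains elements of class $3\mathrm B$. The group $D$ permutes the three fixed points and the three $7$-cycles in the standard way. An element $c\in7{:}3$ of order $3$ commutes with $D$, so it acts trivially on $V^B$. For a suitable such $c$, the group $D\times\langle(\gamma,c)\rangle$ has index prime to $3$ in $\operatorname{Stab}(\beta)$. Hence the summand is a retract of
$$\Sigma^{18}E^{h\langle\gamma\rangle}\otimes_TT^{BD^{V^B-6}}.$$
On $C$, the representations $V^B$ and $V$ contain $2$ and $8$ nontrivial planes. They are oriented on $D$ and have the same $3$-local $p_1$, so the last factor is $\cB(D)$. Also $E^{h\langle\gamma\rangle}\simeq\bigoplus_{i=0}^3\Sigma^{18i}T$, because $E^{h\langle\gamma\rangle}$ has a unit in degree $18$ on which $\Gamma/\langle\gamma\rangle\cong\bZ_4$ acts faithfully \cite{GHMR}. By Theorem~\ref{thm.module}, the summand is a retract of the sum of $\bigoplus_i\Sigma^{18i}T/\nu$ and an induced lattice.

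None of $3,21,39,57$ is a torsion degree of $T/\nu$. Neither $28$ nor $48$ is congruent to $0$ or $24$ modulo $18$. Lemma~\ref{lem.cone} finishes the proof.
\end{proof}

\begin{proof}[Proof of the positive statements in Theorem~\ref{thm.main}]
Let $k\not\equiv2\pmod3$. The section $\Delta^ky$ has zero component in $\cG_{\mathrm{nc}}$. By Proposition~\ref{prop.blocks} and Lemma~\ref{lem.compare}, it lifts to a class $x\in\pi_{24k}\cG$, which is a Mathieu class.

The component of $x$ in $\cG_{\mathrm{nc}}$ is torsion. By Lemma~\ref{lem.compare} we may subtract a torsion class from $x$ to make this component zero. Suppose now that $3\mid k$. Then $x\nu$ maps into $\pi_{24k+3}\cG_{\mathrm{cyc}}$, which vanishes by Proposition~\ref{prop.blocks} and $\Delta^3$-periodicity. Since $x\nu$ is torsion, Lemma~\ref{lem.compare} gives $x\nu=0$.
\end{proof}

\subsection{The prime $2$}\label{sub.two}

Our results single out the permutation theory $\Perm_\alpha$, in degree $0$, as the candidate to replace $\Vbar$. This candidate was rejected in \cite[Proposition 2.5]{JF}. The argument there gauges $\rM_{23}$ and counts $17+r$ vacua, where $r\in\{10,11,12\}$ is the number of simple modules of a twisted group algebra of $\rM_{22}$. None of these totals is divisible by $24$.

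That count takes $\rH^3(\rM_{22};\bZ)$ to be $\bZ_6$, but the group is $\bZ_{12}$ \cite{Mazet}. For a generator, the simple modules have dimensions $120,120,144,144,336,336,384$ \cite{ATLAS}. So the total can be $17+7=24$, and the argument does not exclude the following.

\begin{conjecture}
There is a Mathieu class $x\in\TMF^0_\alpha(\bB\rM_{24})$ with $x\nu=0$, without inverting $2$.
\end{conjecture}

Theorem~\ref{thm.main}(a) proves this away from $2$. The $2$-primary part remains open.

\end{document}
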